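\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Sn}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\sk}[1]{\langle #1\rangle}

\begin{document}
\title{An explicit link-homotopy classification for any number of components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify links with any number $n$ of components up to link-homotopy by explicit linear moves. A string link is encoded by $n!$ integers read from its expansion in the Hecke algebra, and link-homotopy of closures is generated by $n$ operators given by closed formulas. Explicit classifications were known for $n\leq5$. We deduce a complete invariant in the style of Milnor: a list of integers modulo an explicit indeterminacy. We also prove that, for $n\geq8$, no linear moves on the clasp-numbers alone can give a classification.
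\end{abstract}
\maketitle

\section{Introduction}

Two ordered oriented links are \emph{link-homotopic} if one can be deformed into the other so that distinct components never meet, each component being allowed to cross itself. Milnor introduced this relation in 1954 \cite{Mi} and classified links with two and three components. Levine \cite{Le} treated four components. Habegger and Lin \cite{HL} then proved, for every $n$, that link-homotopy classes of $n$-component links are classes of string links modulo \emph{conjugations} and \emph{partial conjugations}, and they derived a decision procedure.

\medskip

To turn this into an explicit classification, one must know how these moves change the numerical invariants of a string link. Graff \cite{Gr} computed their effect on the \emph{clasp-numbers}, which are the exponents in a normal form. He obtained tables of linear moves classifying $4$-component links and algebraically split $5$-component links \cite[Theorems 4.7 and 4.10]{Gr}. Kotorii and Mizusawa \cite{KM1} treated all links with four or five components. In \cite{KM2} they implement the Habegger--Lin procedure in these two cases, and observe that in general it cannot be run for lack of explicit moves.

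Our first main result (Theorem \ref{main}) removes both the bound on $n$ and the splitting hypothesis. To a string link $\sigma$ we attach a vector $h(\sigma)$ of integers indexed by the symmetric group $\Sn_n$. Two string links have link-homotopic closures exactly when their vectors are related by $n$ linear operators $R_1,\ldots,R_{n-1},Q$, with trivial total reordering of the components. These operators are written down for all $n$ in Definition \ref{operators}.

\medskip

Milnor's answer for three components has a stronger form: it consists of integers modulo an indeterminacy. Lin \cite{Lin} asked how to extract invariants from the classification of \cite{HL}, and Komendarczyk and Michaelides \cite{KoMi} record as unknown whether a suitable indeterminacy gives a complete set of numerical invariants; see also \cite{HM}. Our second main result (Theorem \ref{complete}) provides such a set, using products of invariants and a joint indeterminacy. For $d=2^{n-3}$, the class of $h(\sigma)^{\otimes d}$ modulo an explicit lattice is a complete link-homotopy invariant of the closure. For $n=3$ this is Milnor's classification.

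\medskip

The vector $h(\sigma)$ has more entries than there are clasp-numbers. One may hope for tables exactly like those of \cite{Gr}, linear in the clasp-numbers themselves, for every $n$. We disprove this in Theorem \ref{nolinear}: for $n\geq8$ there is no such table, even after changing each clasp-number by a function of the proper sublinks. We do not decide this last question for $5\leq n\leq7$.

\medskip

Our tool is skein theory, in the form of the Hecke algebra model of Morton and Traczyk \cite{MT}. Skein relations have been applied to link-homotopy before: see the homotopy skein modules of Hoste and Przytycki \cite{HP}, Polyak's relations for Milnor invariants \cite{Po}, and the formulas of Meilhan and Yasuhara \cite{MY} involving the HOMFLYPT polynomial. The entries of $h$ count forests of crossings, and are relatives of the tree sums in \cite{MV,CKR,KP}. We use the theorem of Habegger and Lin and do not reprove it.

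\medskip

In Section \ref{secskein} we extract from the Hecke algebra a ring of rank $n!$ in which self-crossing changes are invisible, and we compute the operators $R_k$ and $Q$.

Section \ref{secbraids} concerns pure braids. We give a counting formula for $h$, show that $h$ is injective, and determine the values it takes.

In Section \ref{seclinks} we identify $Q$ with a partial conjugation, and prove the three results above.

\section{Skein calculus up to link-homotopy}\label{secskein}

\subsection{General definitions}

Fix $n\geq2$. Permutations are composed as maps, the cycle $(i_1i_2\cdots i_l)$ sends $i_1$ to $i_2$, and $s_k=(k\ k+1)$. The \emph{word} of $\pi\in\Sn_n$ is $\pi(1)\cdots\pi(n)$. We write $i\sim_\pi j$ if $i$ and $j$ lie in the same cycle of $\pi$. We let $|\pi|$ be $n$ minus the number of cycles, fixed points included. The symbol $\chi(\cdot)$ is $1$ if the enclosed statement holds and $0$ otherwise.

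Multiplying $\pi$ on either side by $(ij)$ merges two cycles if $i\not\sim_\pi j$, and splits one otherwise. This has two consequences.
\begin{itemize}
\item We have $|(k_0\cdots k_r)\pi|\leq|\pi|+r$, with equality if and only if the $k_i$ lie in pairwise distinct cycles of $\pi$.
\item A product $\pi$ of $m$ transpositions has $|\pi|\leq m$, with equality if and only if the transpositions, viewed as edges, form a forest. The cycles of $\pi$ are then supported on its trees.
\end{itemize}

An \emph{$n$-tangle} is an oriented tangle in the cylinder made of $n$ arcs, running from $n$ fixed top points to $n$ fixed bottom points, and possibly some closed components. In a product $tt'$, the tangle $t$ is above $t'$. The permutation $\pi_t$ sends $j$ to the starting point of the arc ending at $j$, so that $\pi_{tt'}=\pi_t\pi_{t'}$. We denote by $\kappa(t)$ the number of components of the closure of $t$. A \emph{string link} is a tangle with no closed component and $\pi_t=\mathrm{id}$. The generator $\sigma_k$ of the braid group $B_n$ is the positive crossing; its overpass starts at position $k+1$.

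The Hecke algebra $H_n$ is the quotient of $\Z[z^{\pm1}][B_n]$ by the relations $T_k^2=1+zT_k$, where $T_k$ is the image of $\sigma_k$. It has a basis $(T_\pi)_{\pi\in\Sn_n}$ given by the positive permutation braids, and
\begin{align}
T_kT_\pi&=T_{s_k\pi}+z\,\chi\big(\pi^{-1}(k)>\pi^{-1}(k+1)\big)\,T_\pi,\label{left}\\
T_\pi T_k&=T_{\pi s_k}+z\,\chi\big(\pi(k)>\pi(k+1)\big)\,T_\pi,\label{right}\\
T_\pi T_k^{-1}&=T_{\pi s_k}-z\,\chi\big(\pi(k)<\pi(k+1)\big)\,T_\pi.\label{rightinv}
\end{align}
We use the following specialization of the skein description of $H_n$.

\begin{thm}[\cite{MT}]
The $\Z[z^{\pm1}]$-algebra spanned by isotopy classes of $n$-tangles, modulo the Conway relation $t_+-t_-=zt_0$, is isomorphic to $H_n$ by a map sending $\sigma_k$ to $T_k$.
\end{thm}

We write $\sk t\in H_n$ for the class of $t$. It vanishes if $t$ has a split unknotted component. Closing the last strand on the right defines a map $\tr_m:H_m\to H_{m-1}$. We have $H_m=H_{m-1}+H_{m-1}T_{m-1}H_{m-1}$, and
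\begin{equation}\label{trace}
\tr_m(X)=0,\qquad \tr_m(XT_{m-1}Y)=XY\qquad\text{for }X,Y\in H_{m-1}.
\end{equation}

\subsection{The lowest coefficients}

Set
\[\cO=\bigoplus_{\pi\in\Sn_n}\Z[z]\,z^{|\pi|}T_\pi\subset H_n,\qquad V=\cO/z\cO .\]
The group $V$ is free abelian on the classes $e_\pi$ of the elements $z^{|\pi|}T_\pi$. Let $F_k\subset V$ be spanned by the $e_\pi$ with $|\pi|\geq k$. Note that $F_n=0$.

\begin{lem}\label{order}
Every $n$-tangle $t$ satisfies $\sk t\in z^{\kappa(t)-n}\cO$.
\end{lem}
\begin{proof}
Traverse a diagram of $t$, taking first the closed components and then the arcs by decreasing starting point. Call a crossing bad if it is first met as an underpass. Suppose that no crossing is bad. If $t$ has a closed component, then $\sk t=0$. Otherwise $\sk t=T_{\pi_t}$ and $\kappa(t)-n=-|\pi_t|$, as required.

In general, switching a bad crossing gives $\sk t=\sk{t'}\pm z\sk{t_0}$, with $\kappa(t')=\kappa(t)$ and $\kappa(t_0)=\kappa(t)\pm1$. We conclude by induction on the number of crossings, and then on the number of bad ones.
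\end{proof}

The closure of the braid $T_\pi T_\rho$ has at least $n-|\pi|-|\rho|$ components. Hence $\cO$ and $V$ are rings, with unit $1=e_{\mathrm{id}}$ in $V$. By \eqref{left}, the coefficients of $T_\pi T_\rho-T_{\pi\rho}$ lie in $z\Z[z]$, so
\begin{equation}\label{graded}
e_\pi e_\rho\equiv\chi\big(|\pi\rho|=|\pi|+|\rho|\big)\,e_{\pi\rho}\pmod{F_{|\pi|+|\rho|+1}}.
\end{equation}

\begin{defn}
For a string link $\sigma$, Lemma \ref{order} gives $\sk\sigma\in\cO$. We denote its class in $V$ by $h(\sigma)=\sum_\pi h_\pi(\sigma)e_\pi$. Thus $h_\pi(\sigma)$ is the coefficient of $z^{|\pi|}T_\pi$ in $\sk\sigma$.
\end{defn}

\begin{prop}
The map $h$ is multiplicative and invariant under link-homotopy.
\end{prop}
\begin{proof}
Multiplicativity is clear. Smoothing a self-crossing of a string link gives a tangle $t_0$ with $\kappa(t_0)=n+1$. Switching this crossing therefore changes $\sk\sigma$ by $\pm z\sk{t_0}\in z^2\cO$.
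\end{proof}

We now introduce the moves of the classification.

\begin{defn}\label{operators}
For $1\leq k<n$ and $s=s_k$, we define a linear map $R_k:V\to V$ as follows. If $k\sim_\pi k+1$, then $R_ke_\pi=e_{s\pi s}$. Otherwise
\[R_ke_\pi=e_{s\pi s}+\chi\big(\pi^{-1}(k)>\pi^{-1}(k+1)\big)e_{\pi s}-\chi\big(s\pi(k)<s\pi(k+1)\big)e_{s\pi}.\]
We also define a linear map $Q:V\to V$. If $\pi(n)=n$ or $n-1\sim_\pi n$, then $Qe_\pi=e_\pi$. Otherwise
\[Qe_\pi=e_\pi+e_{s_{n-1}\pi}-\sum e_{(k_0k_1\cdots k_r)\pi}.\]
The sum is over the decreasing subsequences $n-1=k_0>k_1>\cdots>k_r=\pi(n)$ of the word of $\pi$ whose entries lie in pairwise distinct cycles of $\pi$.
\end{defn}

In every permutation occurring in $(Q-1)e_\pi$, the indices $n-1$ and $n$ share a cycle. Hence $(Q-1)^2=0$ and $Q^{-1}=2-Q$.

\begin{prop}\label{formulas}
Put $T=T_{n-1}$. The maps
\[X\mapsto T_kXT_k^{-1}\qquad\text{and}\qquad\Phi:X\mapsto T^2X-zT\,\tr_n(TX)\]
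preserve $\cO$. They induce $R_k$ and $Q$ on $V$.
\end{prop}
\begin{proof}
By Lemma \ref{order}, conjugation by any braid preserves $\cO$. By \eqref{left} and \eqref{rightinv}, and up to an integer multiple of $z^2T_\pi$,
\[T_kT_\pi T_k^{-1}=T_{s\pi s}+z\chi\big(\pi^{-1}(k)>\pi^{-1}(k+1)\big)T_{\pi s}-z\chi\big(s\pi(k)<s\pi(k+1)\big)T_{s\pi}.\]
Multiply by $z^{|\pi|}$. The last two terms survive in $V$ only if $|s\pi|=|\pi s|=|\pi|+1$, that is, only if $k\not\sim_\pi k+1$. This gives $R_k$.

For $\Phi$, put $a=\pi(n)$ and write $T_\pi=T_aT_{a+1}\cdots T_{n-1}T_{\pi'}$ with $\pi'\in\Sn_{n-1}$. We apply \eqref{trace}. If $a=n$, then $\Phi(T_\pi)=(T^2-zT)T_\pi=T_\pi$. If $a=n-1$, then $\tr_n(TT_\pi)=zT_{\pi'}$, so $\Phi(T_\pi)=T_\pi+zT_{\pi'}$. Since $|\pi'|=|\pi|-1$, the induced map fixes $e_\pi$ in this case too.

Let $a\leq n-2$, and put $Y=T_a\cdots T_{n-3}$, which commutes with $T$. The braid relation gives $TT_\pi=YT_{n-2}TT_{n-2}T_{\pi'}$. Hence $\tr_n(TT_\pi)=Y(1+zT_{n-2})T_{\pi'}$ and
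\begin{equation}\label{four}
\Phi(T_\pi)=T_\pi+zTT_\pi-zYT_\rho-z^2TYT_{n-2}T_{\pi'},\qquad\rho=s_{n-1}\pi'.
\end{equation}
We multiply by $z^{|\pi|}$ and examine the last three terms. By \eqref{left}, the first of them lies in $\cO$ and has class $\chi(n-1\not\sim_\pi n)\,e_{s_{n-1}\pi}$. The last one is a multiple of a braid with permutation $\mu=s_{n-1}(a\ n)\pi$. As $(a\ n)\pi$ fixes $n$, we have $|\mu|=|\pi|$, so this term lies in $z^2\cO$ by Lemma \ref{order}.

It remains to expand $YT_\rho$. The word of $\rho=s_{n-2}\cdots s_a\pi$ is obtained from that of $\pi$ by lowering the entries $a+1,\ldots,n-1$ by one and replacing the last entry $a$ by $n-1$. Mark the position $\pi^{-1}(n-1)$, and multiply on the left by $T_{k-1}$ for $k=n-2,n-3,\ldots,a+1$ in turn. Just before step $k$, the marked position holds $k$ and the position $\pi^{-1}(k)$ holds $k-1$. Rule \eqref{left} offers two options.
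\begin{itemize}
\item Exchange these two entries. This restores $k$ to its position in $\pi$.
\item Only if $\pi^{-1}(k)$ is to the right of the mark: keep the word, with a factor $z$. We then move the mark to $\pi^{-1}(k)$.
\end{itemize}
In both cases the marked position now holds $k-1$. Suppose that the mark moves at the steps $k_1>\cdots>k_{r-1}$, and put $k_0=n-1$, $k_r=a$. The final word is that of $\pi$ with $k_0,\ldots,k_{r-1},k_r$ replaced by $k_1,\ldots,k_r,k_0$. Therefore
\[z^{|\pi|+1}YT_\rho=\sum z^{|\pi|+r}\,T_{(k_0\cdots k_r)\pi},\]
summed over all decreasing subsequences of the word of $\pi$ from $n-1$ to $a$. Each term lies in $\cO$, and survives in $V$ exactly when the $k_i$ are in distinct cycles of $\pi$. Since $a\sim_\pi n$, none survives if $n-1\sim_\pi n$. This gives $Q$.
\end{proof}

In particular $\sigma_k\mapsto R_k$ extends to an action $b\mapsto R_b$ of $B_n$ on $V$, and
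\begin{equation}\label{conj}
h(b\sigma b^{-1})=R_b\,h(\sigma).
\end{equation}

\section{Braids up to link-homotopy}\label{secbraids}

We recall three facts from \cite[\S1]{HL}. Every string link is link-homotopic to a pure braid. The link-homotopy classes form a group $\tilde P_n$. Deleting the last strand gives a decomposition $\tilde P_n=\tilde P_{n-1}\ltimes K_n$, where $K_n$ is the reduced free group on $A_{1n},\ldots,A_{n-1,n}$. Here
\[A_{ij}=\sigma_{j-1}\cdots\sigma_{i+1}\sigma_i^2\sigma_{i+1}^{-1}\cdots\sigma_{j-1}^{-1},\]
and the \emph{reduced} free group is the quotient of the free group in which each generator commutes with its conjugates.

\subsection{Counting forests}

Consider a word representing a pure braid $\sigma$, and a set $C$ of its crossings. Let $\varepsilon(C)$ be the product of their signs. Smoothing them gives a braid with some permutation $\pi_C$; we label its strands by their starting points. We call $C$ \emph{admissible} if, at each crossing of $C$, the label arriving along the former overpass is smaller than the other arriving label. We also view $C$ as a graph on $\{1,\ldots,n\}$, each crossing joining the two strands of $\sigma$ that meet there.

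For a cycle $c=(i_1\cdots i_l)$ we write $w_c$ or $w_{i_1\cdots i_l}$ instead of $h_c$.

\begin{prop}\label{forests}
We have $h(\sigma)=\sum\varepsilon(C)e_{\pi_C}$, summed over the admissible forests $C$. The integer $w_c(\sigma)$ depends only on the strands that occur in $c$, and $h_\pi=\prod w_c$, the product being over the nontrivial cycles $c$ of $\pi$.
\end{prop}
\begin{proof}
Expanding the word from the top by \eqref{right} and \eqref{rightinv} gives $\sk\sigma=\sum\varepsilon(C)z^{\#C}T_{\pi_C}$, summed over all admissible sets. As $\sigma$ is pure, $\pi_C$ is the product of the transpositions given by the edges of $C$, in order of appearance. So a term survives in $V$ exactly when $C$ is a forest, and then its trees support the cycles of $\pi_C$. The labels at the crossings of one tree are not affected by the other trees or by the other strands. The remaining assertions follow.
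\end{proof}

For example, $w_{ij}$ is the linking number of the strands $i$ and $j$.

\subsection{Comb coordinates}

A \emph{comb} is a sequence $\alpha=(i_1\cdots i_l)$ of $l\geq2$ distinct indices in which $i_1$ is the smallest and $i_l$ the largest. We regard it as a cycle as well. There are $N=\sum_{l\geq2}\binom nl(l-2)!$ combs. With $m=i_l$ and $[x,y]=xyx^{-1}y^{-1}$, put
\[A_\alpha=[\cdots[[A_{i_1m},A_{i_2m}],A_{i_3m}],\ldots,A_{i_{l-1}m}].\]
By \cite[Theorem 3.13]{Gr}, every element of $K_m$ is an ordered product of powers of the $A_\alpha$ with $i_l=m$, for any chosen order. Iterating the decomposition of $\tilde P_n$, we can write every $\sigma\in\tilde P_n$ in a \emph{normal form}
\[\sigma=\prod_\alpha A_\alpha^{\nu_\alpha},\]
with the combs ordered by last index, then by length, then lexicographically. Up to conventions of sign and order, the $\nu_\alpha$ are the clasp-numbers of \cite{Gr}; see also \cite{Ya}.

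\begin{thm}\label{faithful}
For a comb $\alpha$ of length $l$, the difference $w_\alpha-(-1)^l\nu_\alpha$ is a function of the exponents of shorter combs. Consequently $\sigma\mapsto(w_\alpha(\sigma))_\alpha$ is a bijection $\tilde P_n\to\Z^N$, and $h$ is injective on $\tilde P_n$.
\end{thm}
\begin{proof}
We have $h(\sigma_k^2)=1+e_{s_k}$, so \eqref{conj} gives $h(A_{ij})\in1+e_{(ij)}+F_2$. Put $a_j=e_{(i_jm)}$. By \eqref{graded},
\[h(A_\alpha)\in1+[\cdots[a_1,a_2],\ldots,a_{l-1}]+F_l,\]
where the brackets are ring commutators. Modulo $F_l$, a monomial $a_{j_1}\cdots a_{j_{l-1}}$ of this bracket equals $e_c$ with $c=(i_{j_{l-1}}\cdots i_{j_1}m)$. This cycle is a comb only if $j_{l-1}=1$. The only monomial ending in $a_1$ is $(-1)^la_{l-1}\cdots a_1$, and for it $c=\alpha$.

Now apply $h$ to a normal form and take the coefficient of a comb $\alpha$ of length $l$. Longer combs do not contribute. Those of length $l$ contribute $(-1)^l\nu_\alpha$ in total, and the rest depends on the shorter ones only. Thus the composite $\Z^N\to\tilde P_n\to\Z^N$, $(\nu_\alpha)\mapsto(w_\alpha)$, is bijective. Its first factor is onto, so both factors are bijective.
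\end{proof}

\section{Links up to link-homotopy}\label{seclinks}

\subsection{Partial conjugation in the Hecke algebra}

Write $\sigma\in\tilde P_n$ as $\theta g$, with $\theta\in\tilde P_{n-1}$ and $g\in K_n$. The \emph{partial conjugations} of $\sigma$ at the last strand are the elements $\theta xgx^{-1}$ with $x\in K_n$. Those at another strand are obtained by transporting this definition by a braid which brings that strand to the last position.

\begin{thm}[{\cite[Theorem 2.13]{HL}}]\label{thmHL}
Two elements of $\tilde P_n$ have link-homotopic closures if and only if they are related by a sequence of conjugations in $\tilde P_n$ and partial conjugations.
\end{thm}

It is more convenient to write the factors in the other order. For $x\in K_n$ put $q_x(g\theta)=xgx^{-1}\theta$. This is an action of $K_n$ on the set $\tilde P_n$. Since $K_n$ is normal, the orbit of $\sigma$ is the set of its partial conjugations at the last strand. Put $A=\sigma_{n-1}^2$ and $q=q_A$.

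\begin{prop}\label{partial}
For every $\sigma\in\tilde P_n$ we have $h(q(\sigma))=Q\,h(\sigma)$.
\end{prop}
\begin{proof}
Represent $\sigma$ by $g\theta$, where $\theta$ is a pure braid on the first $n-1$ strands and these strands are vertical in $g$. Let $A'=\sigma_nA\sigma_n^{-1}\in B_{n+1}$ be the braid in which strand $n+1$ travels around strand $n-1$. Let $t$ be the string link obtained by closing the last strand of $A\,A'^{-1}g\theta\,\sigma_n$.

As $\theta$ commutes with $\sigma_n$, we have $t=t'\theta$, where $t'$ is defined in the same way without $\theta$. The first $n-1$ strands of $t'$ are vertical. Its last strand goes around strand $n-1$ in $A$, follows $g$, and returns to the top along the closing arc. It then goes around strand $n-1$ in the opposite direction in $A'^{-1}$, and descends to its endpoint. In the complement of the vertical strands, this arc is homotopic, with fixed endpoints, to the last strand of $AgA^{-1}$. Hence $t$ is link-homotopic to $q(\sigma)$.

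We compute $\sk t$. Put $T=T_{n-1}$, $U=T_n$ and $X=\sk\sigma$. Then
\[\sk{A'^{-1}}=U(1-zT^{-1})U^{-1}=1-zT^{-1}U^{-1}T.\]
Moreover $\tr_{n+1}(U^{-1}YU)=\tr_n(Y)$ for all $Y\in H_n$. Indeed, both sides are $H_{n-1}$-bimodule maps, so it suffices to take $Y=1$ and $Y=T$; for the latter, use $U^{-1}TU=TUT^{-1}$. Therefore
\[\sk t=T^2\,\tr_{n+1}\big(XU-zT^{-1}U^{-1}TXU\big)=T^2X-zT\,\tr_n(TX)=\Phi(X),\]
and Proposition \ref{formulas} applies.
\end{proof}

\subsection{Classification of links with any number of components}

Consider a word in the letters $R_k^{\pm1}$ and $Q^{\pm1}$. We call it \emph{pure} if replacing each $R_k^{\pm1}$ by $s_k$ and deleting each $Q^{\pm1}$ gives the identity of $\Sn_n$. The pure words define a subgroup $G\subset GL(V)$. It is generated by the finite set $\Sigma$ consisting of the $R_{A_{ij}}$ and of the $R_bQR_b^{-1}$, where $b$ runs over the positive permutation braids.

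\begin{thm}\label{main}
Let $n\geq2$. Two $n$-component string links $\sigma$ and $\sigma'$ have link-homotopic closures if and only if $h(\sigma')$ is obtained from $h(\sigma)$ by a pure word in the operators of Definition \ref{operators}. If arbitrary words are allowed, one obtains link-homotopy up to reordering of the components.
\end{thm}
\begin{proof}
Write $\Ad_b(\sigma)=b\sigma b^{-1}$. Let $\tilde G$ be the group of permutations of $\tilde P_n$ generated by the $\Ad_b$ with $b$ pure and the $\Ad_b\,q\,\Ad_b^{-1}$ with $b\in B_n$. The map $\Ad_b$ only reorders the components of the closure, and $q$ preserves its link-homotopy class. So $\tilde G$ preserves this class.

Conversely, each generator $A_{jn}$ of $K_n$ equals $bAb^{-1}$ with $b=\sigma_j^{-1}\cdots\sigma_{n-2}^{-1}\in B_{n-1}$. Since $\Ad_b$ preserves both $\tilde P_{n-1}$ and $K_n$, we have $q_{A_{jn}}=\Ad_b\,q\,\Ad_b^{-1}$. Thus $\tilde G$ contains all the maps $q_x$, and their conjugates by all braids. By Theorem \ref{thmHL}, two string links have link-homotopic closures exactly when they lie in the same $\tilde G$-orbit.

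By \eqref{conj} and Proposition \ref{partial}, the map $h$ carries $\tilde G$-orbits onto $G$-orbits. It is injective by Theorem \ref{faithful}, which proves the first assertion. The second follows, since every reordering is realized by some $\Ad_b$.
\end{proof}

Every link is the closure of a string link. So, by Theorem \ref{faithful}, the set of link-homotopy classes is the set $\Z^N$ of comb coordinates modulo these moves. Proposition \ref{forests} turns the moves into formulas for the $w_c$, as in the following examples.

\begin{ex}\label{three}
For $n=3$, the operator $Q$ adds $w_{13}(e_{(123)}-e_{(132)})$ to $h$. Its conjugates in $\Sigma$ do the same with $\pm w_{12}$, $\pm w_{13}$ or $\pm w_{23}$ as coefficient, and each linking number occurs. By \eqref{graded}, the $R_{A_{ij}}$ add combinations of these vectors. The complete invariants are therefore the linking numbers and $w_{123}$ modulo their greatest common divisor, as in \cite{Mi}.
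\end{ex}

\begin{ex}
For $n=4$, the nonzero values of $Q-1$ are as follows, where we write $\pi$ for $e_\pi$:
\begin{align*}
(14)&\mapsto(134)-(143), & (24)&\mapsto(234)-(243),\\
(124)&\mapsto(1234)-(1243), & (142)&\mapsto(1342)-(1432),\\
(14)(23)&\mapsto(1324)-(1432), & (13)(24)&\mapsto(1423)-(1243).
\end{align*}
Thus $Q$ increases $w_{134}$, $w_{234}$, $w_{1234}$, $w_{1324}$ by $w_{14}$, $w_{24}$, $w_{124}$, $w_{14}w_{23}$ respectively, and fixes the other comb coordinates. The linear part of this move is the last row of \cite[Table 3]{Gr}.
\end{ex}

\subsection{A complete invariant}

Let $n\geq3$ and $d=2^{n-3}$, and let $G$ act diagonally on $V^{\otimes d}$. The coordinates of $h(\sigma)^{\otimes d}$ are monomials in the integers $w_c(\sigma)$.

\begin{defn}
The \emph{indeterminacy} $\Delta(\sigma)$ is the subgroup of $V^{\otimes d}$ spanned by the finitely many vectors
\[(g_1-1)\cdots(g_r-1)\,h(\sigma)^{\otimes d},\qquad g_i\in\Sigma,\quad1\leq r\leq d(n-1).\]
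\end{defn}

\begin{thm}\label{complete}
The lattice $\Delta(\sigma)$ and the class of $h(\sigma)^{\otimes d}$ modulo $\Delta(\sigma)$ form a complete link-homotopy invariant of the closure of $\sigma$. More precisely, $\Delta(\sigma)$ is an invariant of the closure, and $\sigma$, $\sigma'$ have link-homotopic closures if and only if
\[h(\sigma')^{\otimes d}-h(\sigma)^{\otimes d}\in\Delta(\sigma).\]
\end{thm}
\begin{proof}
Put $v=h(\sigma)$ and $v'=h(\sigma')$. For $x\in V$ let $x_k$ be its part spanned by the $e_\pi$ with $|\pi|=k$. By Definition \ref{operators}, every $g\in G$ satisfies
\begin{equation}\label{unip}
g\cdot1=1,\qquad(g-1)F_k\subset F_{k+1}.
\end{equation}
So $g-1$ raises the total degree in $V^{\otimes d}$. Products of more than $d(n-1)$ such factors vanish, and $g^{-1}$ is an integer polynomial in $g-1$. Hence $\Delta(\sigma)$ is the image of $v^{\otimes d}$ under the augmentation ideal of $\Z G$. In other words, it is spanned by the differences $u^{\otimes d}-u'^{\otimes d}$ with $u,u'\in Gv$. With Theorem \ref{main}, this proves the invariance statements.

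Conversely, suppose that the condition holds. Then $v'^{\otimes d}$ is an integer combination of vectors $u^{\otimes d}$ with $u\in Gv$. On the affine space $x_0=1$, a polynomial of degree at most $d$ is a linear form in $x^{\otimes d}$. We deduce the following.

\smallskip
$(*)$ \emph{If a rational polynomial of degree at most $d$ is integral on $Gv$, it is integral at $v'$. If it vanishes on $Gv$, it vanishes at $v'$.}
\smallskip

We now describe $Gv$ by such polynomials, starting from the chain of stabilizers used in the algorithm of \cite{HL}. Let $G_k=\{g\in G: gv-v\in F_k\}$. By \eqref{unip}, $G_2=G$, and $\delta_k(g)=(gv-v)_k$ is a homomorphism on $G_k$ with kernel $G_{k+1}$. Its image is free abelian. Choose elements $g_{k,1},g_{k,2},\ldots$ of $G_k$ lifting a basis of this image. For an integer vector $t_k$ put $g_k^{t_k}=\prod_sg_{k,s}^{t_{k,s}}$. Since $G_n$ fixes $v$, the orbit $Gv$ consists of the points
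\[u(t)=g_2^{t_2}g_3^{t_3}\cdots g_{n-1}^{t_{n-1}}\,v,\qquad t\text{ integral}.\]

Expand each power by $g^t=\sum_m\binom tm(g-1)^m$. Consider a term with $p\geq1$ factors of the form $g_{i,s}-1$, the rightmost one having $i=j$. Its coefficient is a polynomial of degree $p$ in $t_2,\ldots,t_j$, and its vector lies in $F_{j+p-1}$. It can contribute to $u(t)_k$ only if $p\leq k-j+1$. Give the entries of $t_j$ the weight $2^{j-2}$. Since $(k-j+1)2^{j-2}\leq2^{k-2}$, we obtain
\[u(t)_k=v_k+\sum_st_{k,s}\,\delta_k(g_{k,s})+f_k(t_2,\ldots,t_{k-1})\qquad(2\leq k<n),\]
where $f_k$ is a rational polynomial of weighted degree at most $2^{k-2}$.

The vectors $\delta_k(g_{k,s})$ are linearly independent, so we can solve for $t_2,t_3,\ldots$ in turn. This gives rational polynomial maps $\tau_k(x)$, of degree at most $2^{k-2}$, such that $\tau_k(u(t))=t_k$. The entries of $\tau(x)$ and of $x-u(\tau(x))$ have degree at most $d$. On $Gv$ the former are integral and the latter vanish. By $(*)$, $\tau(v')$ is integral and $v'=u(\tau(v'))\in Gv$. Theorem \ref{main} concludes the proof.
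\end{proof}

\begin{rmq}
For $n=3$ we have $d=1$, and we recover Example \ref{three}. For every $n$, deciding link-homotopy is reduced to a single linear system over $\Z$. This system is very large, and we do not claim that the exponent $d$ is optimal.
\end{rmq}

\subsection{Linear tables of clasp-numbers}

The moves of Theorem \ref{main} are linear in $h$, but not in the $N$ free coordinates. We show that for large $n$ this cannot be repaired by another choice of moves or of normal form.

Let $Z_m\subset\tilde P_m$ be the subgroup of classes that become trivial when any strand is deleted. By the uniqueness of the normal form, which follows from Theorem \ref{faithful}, it is generated by the $A_\alpha$ of length $m$. Since $h(Z_m)\subset1+F_{m-1}$, it is central and free abelian on these generators. We write it additively when it is used as a target.

\begin{defn}
A \emph{system of coordinates} is a family of maps $\nu^m:\tilde P_m\to Z_m$, $m\geq2$, such that $\nu^m(1)=0$ and $\nu^m(\sigma\zeta)=\nu^m(\sigma)+\zeta$ for all $\zeta\in Z_m$. For $\sigma\in\tilde P_n$ we set
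\[\nu(\sigma)=\big(\nu^{\#S}(\sigma_S)\big)_{\#S\geq2}\in\bigoplus_SZ_{\#S}\cong\Z^N,\]
where $\sigma_S$ is the string link formed by the strands in $S\subset\{1,\ldots,n\}$.
\end{defn}

The clasp-numbers of \cite{Gr} form such a system, and so do the $(-1)^lw_\alpha$. The map $\nu$ is always bijective. Indeed, $\nu(\sigma)$ determines each $\sigma_S$ by induction on $\#S$, and any values can be reached by multiplying by powers of the $A_\alpha$ in order of increasing length.

\begin{thm}\label{nolinear}
Let $n\geq8$ and let $\nu$ be a system of coordinates. There is no subgroup $\Gamma\subset GL_N(\Z)$ such that two string links $\sigma,\sigma'$ have link-homotopic closures if and only if $\nu(\sigma')\in\Gamma\,\nu(\sigma)$.
\end{thm}
\begin{proof}
Suppose that $\Gamma$ exists. We construct a homomorphism $E$ on a subgroup of $\Gamma$, and show that its image has rank both at most one and at least two.

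\smallskip
\emph{Step 1: three loops in the complement of five strands.}
Let $K$ be the reduced free group on $x_1,\ldots,x_5$, with lower central series $K=K^1\supset K^2\supset\cdots$. Let $L=\bigoplus L_k$ be the free Lie algebra over $\Q$ on $X_1,\ldots,X_5$, modulo the brackets with a repeated letter. The map $x_p\mapsto\exp X_p$ embeds $K$ in $\exp L$, and identifies $K^k/K^{k+1}$ with a lattice $M_k\subset L_k$. Put $M=\bigoplus M_k$.

Consider the string links $\sigma$ whose first five strands form the trivial string link. For $r=6,7,8$, the strands $1,\ldots,5,r$ of $\sigma$ define an element $g_r\in K$. The coordinates indexed by the sets $S\cup\{r\}$, with $\emptyset\neq S\subset\{1,\ldots,5\}$, define a bijection $\phi:K\to M$, which is the same for each $r$. The definition of a system of coordinates gives:
\begin{itemize}
\item[(a)] $g\equiv g'$ modulo $K^k$ if and only if $\phi(g)$ and $\phi(g')$ agree in degrees less than $k$. In that case $\phi(g')-\phi(g)$ and $\log g'-\log g$ have the same part of degree $k$.
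\end{itemize}
A self-crossing change in a small ball induces an isomorphism of reduced link groups which preserves meridians and the loops outside the ball \cite{Mi}. Hence:
\begin{itemize}
\item[(b)] If the closure of $\sigma'$ is link-homotopic to that of $\sigma$, then its first five strands are trivial too. Moreover, there is an automorphism $f$ of $K$, sending each $x_p$ to a conjugate, such that each $g'_r$ is conjugate to $f(g_r)$.
\end{itemize}

The conditions that $\sigma_{\{1,\ldots,5\}}$ be trivial, and that in addition some of the $g_r$ be trivial, define coordinate subgroups of $\Z^N$. They are $\Gamma$-invariant by (b). So each $\gamma\in\Gamma$ acts on the triples $(\phi(g_6),\phi(g_7),\phi(g_8))$ through three linear automorphisms $\gamma_6,\gamma_7,\gamma_8$ of $M$. By (a) and (b), each $\gamma_r-1$ raises the degree. Applying (b) to a triple $(m,m,m)$ shows:
\begin{itemize}
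\item[(c)] For each $m\in M$, the three elements $\phi^{-1}(\gamma_rm)$ are conjugate in $K$.
\end{itemize}

Now put
\[u_7=X_1+X_3+X_5,\qquad u_8=X_2+X_4,\qquad u_6=u_7+u_8,\]
and $\bar L=L_3/([u_7,L_2]+[u_8,L_2])$. Let $\Gamma'$ be the subgroup of those $\gamma$ for which all three vectors $\gamma_ru_r$ have no part of degree $2$. Let $z_r(\gamma)$ be their parts of degree $3$. We define the homomorphism
\[E:\Gamma'\to\bar L,\qquad E(\gamma)=z_6(\gamma)-z_7(\gamma)-z_8(\gamma).\]

\smallskip
\emph{Step 2: the image of $E$ has rank at most one.}
For $\gamma\in\Gamma'$, let $y(\gamma)$ be the degree $2$ part of $\gamma_6u_7$. This is a homomorphism. By linearity, the degree $2$ part of $\gamma_6u_8$ is $-y(\gamma)$. For $r=7,8$, statement (c) allows us to write
\[\log\phi^{-1}(\gamma_6u_r)=e^{\mathrm{ad}\,\xi}\,\ell,\qquad\ell=\log\phi^{-1}(\gamma_ru_r)=u_r+\cdots,\]
with $\xi\in L$ depending on $r$. By (a), $\pm y(\gamma)=[\xi_1,u_r]$. As $L_2=\Lambda^2L_1$, it follows that $y(\gamma)$ lies in $[u_7,L_1]\cap[u_8,L_1]=\Q\,[u_7,u_8]$.

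Suppose that $y(\gamma)=0$. Then $\xi_1=\lambda u_r$ for some $\lambda\in\Q$. Replacing $e^\xi$ by $e^\xi e^{-\lambda\ell}$, we may assume that $\xi_1=0$. By (a), the degree $3$ part of $\gamma_6u_r$ differs from $z_r(\gamma)$ by $[\xi_2,u_r]$. Adding these relations for $r=7$ and $r=8$ gives $E(\gamma)=0$. So $E$ factors through the image of $y$, which has rank at most one.

\smallskip
\emph{Step 3: the image of $E$ has rank at least two.}
Take $\sigma$ as above with $\phi(g_r)=u_r$, and let $v_r$ be the degree $2$ part of $\log g_r$. Let $p<q\leq5$, and let $\epsilon_p,\epsilon_q\in\{0,1\}$ be the coefficients of $X_p,X_q$ in $u_r$. The string link on $\{p,q,r\}$ is determined by its coordinates, hence by $(\epsilon_p,\epsilon_q)$. It has the form $x_p^{\epsilon_p}x_q^{\epsilon_q}[x_p,x_q]^j$ with $j\in\Z$. So the coefficient of $[X_p,X_q]$ in $v_r$ is a number
\[\varphi(\epsilon_p,\epsilon_q)\in\tfrac12\epsilon_p\epsilon_q+\Z,\qquad\text{with }\varphi(0,0)=0.\]
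Therefore
\[D:=v_6-v_7-v_8=\delta\sum_{p<q,\ q-p\text{ odd}}[X_p,X_q],\qquad\delta=\varphi(1,1)-\varphi(1,0)-\varphi(0,1).\]
The number $\delta$ lies in $\frac12+\Z$, so it is nonzero.

Let $(p,q)$ be $(1,3)$ or $(3,5)$. Conjugating $\sigma$ by $A_{pq}$ preserves its closure, so it is realized on $\nu(\sigma)$ by some $\gamma\in\Gamma$. This conjugation changes the three $g_r$ by the same Artin automorphism. On $L$, that automorphism is $1+t_{pq}+\eta$, where $\eta$ is linear and raises the degree by at least two. Here $t_{pq}$ is the derivation with
\[X_p\mapsto[X_p,X_q],\qquad X_q\mapsto[X_q,X_p],\]
which kills the other generators. Since $t_{pq}u_r=0$, statement (a) shows that $\gamma\in\Gamma'$ and that $z_r(\gamma)=t_{pq}v_r+(\eta u_r)_3$. The terms in $\eta$ cancel in $E$, so $E(\gamma)=t_{pq}D$. A direct computation gives
\[t_{13}D=2\delta\,[[X_1,X_3],X_2],\qquad t_{35}D=2\delta\,[[X_3,X_5],X_4].\]

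It remains to check that these two brackets are independent in $\bar L$. Let $\omega$ be a rational function on ordered pairs of distinct elements of $\{1,3,5\}$, with $\sum_q\omega(p,q)=0$ for each $p$. The brackets $[[X_p,X_k],X_q]$, with $p\neq q$ odd and $k$ even, form a basis of the part of $L_3$ having two odd indices and one even index. Define a linear form $\psi$ on $L_3$ by
\[\psi([[X_p,X_2],X_q])=\omega(p,q),\qquad\psi([[X_p,X_4],X_q])=-\omega(p,q),\]
and by zero on brackets with any other pattern of parities. It vanishes on $[u_7,L_2]$ by the condition on $\omega$, and on $[u_8,L_2]$ because of the opposite signs. By the Jacobi identity, its values on our two brackets are
\[\omega(1,3)-\omega(3,1)\qquad\text{and}\qquad\omega(5,3)-\omega(3,5).\]
Taking $\omega$ supported on $p=1$, and then on $p=5$, gives the pairs of values $(1,0)$ and $(0,1)$. The brackets are independent, which contradicts Step 2.
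\end{proof}

\end{document}
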